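# Scissors congruence K-theory is a Thom spectrum: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malkiewich proved that the scissors congruence $K$-theory spectrum of Euclidean, hyperbolic or spherical geometry is a Thom spectrum over the homotopy orbits of the polytopal Tits complex. We give a short proof. Both sides are directed unions over finite hyperplane arrangements. For each arrangement, explicit equivariant maps compare both sides with the one-point compactification of the union of the bounded chambers. The only input beyond basic homotopy theory and convexity is the Barratt–Priddy–Quillen theorem. The method also gives the reduced spherical version.

## 1. The theorem

Let $V=\mathbb R^{n+1}$ with $n\ge 0$. Let $X\subset V$ be the unit sphere $S^n$, the affine hyperplane $E^n=\{x_0=1\}$, or the upper hyperboloid $H^n$. Let $G\le GL(V)$ be any group of isometries of $X$, with the discrete topology. For $P\subseteq X$ put $\widehat P=\mathbb R_{\ge0}P$. In all three cases $\widehat X$ is convex, and $(t,x)\mapsto tx$ is a diffeomorphism from $\mathbb R_{>0}\times X$ onto an open subset of $V$.

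A *simplex* is the intersection of $X$ with the convex cone generated by $n+1$ linearly independent points of $X$. A *polytope* is a finite union of simplices. A *cover* of a polytope $Q$ is a finite family of polytopes with disjoint interiors and union $Q$.

**K-theory.** For a pointed set $M$, define a category $\mathcal W_G(M)$ as follows.

- An object is a family $(P_i)_{i\in I}$ of nonempty polytopes, called *pieces*, indexed by a finite set $I\subset\mathbb N$. Each piece has a label in $M\setminus\{*\}$.
- A morphism $(P_i)_{i\in I}\to(Q_j)_{j\in J}$ is a label-preserving map $\alpha\colon I\to J$ together with elements $g_i\in G$, such that $(g_iP_i)_{\alpha(i)=j}$ covers $Q_j$ for every $j$.

A map of pointed sets relabels the pieces and discards those whose label becomes $*$. For any functor $\mathcal C$ of this kind, let $K(\mathcal C)$ be the spectrum of the associated $\Gamma$-space. Its $k$th space is $|N_\bullet\mathcal C(S^k_\bullet)|$, based at the empty family. Zakharevich's scissors congruence spectrum [Z] is $K(\mathcal P^X_G)=K(\mathcal W_G)$. The group $G$ acts on $K(\mathcal P^X_1)$ by moving all the pieces at once.

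**The polytopal Tits complex.** Let $L$ be the poset of nonempty intersections of $X$ with linear subspaces of $V$. Using unbased homotopy colimits, put
$$
Y=\operatorname*{hocolim}_{U\in L}U,\qquad Y'=\operatorname*{hocolim}_{U\in L\setminus\{X\}}U,\qquad \mathrm{PT}(X)=Y/Y'.
$$
Pull back the tangent bundle along the projection $Y\to X$. The Thom spectrum $\mathrm{PT}(X)^{-TX}$ is the cofiber of $(Y')^{-TX}\to Y^{-TX}$. It carries an action of $G$.

**Theorem 1** (Malkiewich [M, Theorem 1.7]). *For every $X$ and $G$ as above:*

*(a) $K(\mathcal P^X_1)\simeq \mathrm{PT}(X)^{-TX}$ as spectra with $G$-action;*

*(b) $K(\mathcal P^X_G)\simeq \mathrm{PT}(X)^{-TX}_{hG}$.*

### Previous work

The proof in [M] identifies a suspension of $K(\mathcal P_1^X)$ with a homotopy colimit of wedges $\bigvee P_i/\partial P_i$ over families of simplices. It then constructs a map from this colimit into a model of $\mathrm{PT}(X)$. It uses:

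1. triangulations and their common refinements;
2. a model of $\mathrm{PT}(X)$ by tuples of points;
3. two obstruction-theoretic inductions, which show that a space of "apartment-like" maps is weakly contractible;
4. Solomon–Tits theorems for both sides, and Dupont's presentation of $\widetilde H_n(\mathrm{PT}(X))$ [D], to show that these maps are equivalences;
5. a further argument with $EG$ to obtain equivariance.

Part (b) then follows from the homotopy orbit theorem of Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich [BGMMZ].

Kupers, Lemann, Malkiewich, Miller and Sroka adapted this proof to Euclidean polytopes cut out by a prescribed family of hyperplanes [K1]. In [K2] they prove Solomon–Tits theorems for such families in all three geometries, as input for a corresponding generalization of Theorem 1. I know of no earlier proof that takes a different route.

### What is new

The statements in this paper are known. The contribution is a proof that needs none of items 1–5.

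We exhaust $\mathrm{PT}(X)$ by compact pieces indexed by hyperplane arrangements, and map *out of* each piece by forgetting the flag of subspaces. This map involves no choices and is strictly equivariant. After one suspension, its target is the same space that appears on the $K$-theory side. Part (a) is then the zigzag (2) in §5, which is identical for the three geometries. We prove the homotopy orbit theorem directly in §6, so no result on scissors congruence is assumed.

Section 7 is not needed for Theorem 1. It gives a short proof of the reduced spherical theorem, which occupies §6 of [M].

Several ideas are borrowed. The use of Barratt–Priddy–Quillen and of collapse maps comes from [M]. The adjunction in Proposition 3 is that of [M, Lemma 4.6], where it is credited to Zakharevich. Polytopes cut out by hyperplanes appear in [K1, K2]. Lemma 4 is the classical projection lemma [S1, ZZ]. Section 6 combines the factorization into moves and covers from [BGMMZ] with the idea of Waldhausen's swallowing lemma [W].

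## 2. Preliminaries

An equivalence of spectra with $G$-action is an equivariant map that is an isomorphism on stable homotopy groups. We write $\simeq$ for a zigzag of equivalences. Homotopy colimits are given by the Bousfield–Kan formula, and are based when the diagram is based. We write $O^+$ for the one-point compactification of $O$, and $S^V=V^+$.

We use the following standard facts.

- Homotopy colimits and realizations of multisimplicial sets preserve equivalences.
- A directed union of simplicial sets is a homotopy colimit.
- A functor with an adjoint induces a homotopy equivalence on nerves.
- A finite wedge of spectra is equivalent to the product.

Let $\mathrm{Fin}(M)$ be the groupoid of finite subsets of $\mathbb N$ labelled by $M\setminus\{*\}$, with label-preserving bijections. We quote one theorem.

**Barratt–Priddy–Quillen** [S2, Proposition 3.5]. *The map $\mathbb S\to K(\mathrm{Fin})$ given by a one-element set is an equivalence.*

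This is the case $X=E^0$ of Theorem 1, so every proof must quote it or reprove it.

**Lemma 2.** *Let $\mathcal C$ be $\mathrm{Fin}$ or $\mathcal W_1$, and let $T$ be a set. The map*
$$T_+\wedge K(\mathcal C)\to K\big(\mathcal C(T_+\wedge-)\big)$$
*which, on the summand $t$, gives every piece the extra label $t$, is an equivalence.*

*Proof.* If $T$ is finite, sorting the pieces by their extra label is an equivalence of categories $\mathcal C(T_+\wedge M)\to\mathcal C(M)^T$, natural in $M$. The resulting composite $T_+\wedge K(\mathcal C)\to K(\mathcal C)^T$ is the inclusion of a finite wedge in the product. For general $T$, take the directed union over finite subsets. ∎

### Arrangements

An *arrangement* is a finite set $\mathcal A$ of linear hyperplanes in $V$. Its *chambers* are the components of $V\setminus\bigcup\mathcal A$. They are open convex cones. Call a chamber $C$ *bounded* if $\overline C\subseteq\widehat X$, and in that case call $X\cap\overline C$ a *tile*. When $X$ is the sphere, every chamber is bounded.

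A tile is a polytope. Indeed, $\overline C$ is a finitely generated cone that spans $V$, so by Carathéodory's theorem it is a finite union of cones generated by bases.

An *$\mathcal A$-polytope* is a union of tiles. We need three observations.

**(A1)** A family of $\mathcal A$-polytopes covers an $\mathcal A$-polytope $Q$ exactly when their sets of tiles partition the set of tiles of $Q$. This holds because $X\setminus\bigcup\mathcal A$ is dense in $X$ and each of its points lies in at most one tile.

**(A2)** If $\mathcal A\subseteq\mathcal A'$, every $\mathcal A$-polytope is an $\mathcal A'$-polytope. This holds because $\overline C$ is the union of the closures of the $\mathcal A'$-chambers inside $C$.

**(A3)** A simplex is a tile of the arrangement formed by its $n+1$ walls. Hence any given polytope is an $\mathcal A$-polytope for all sufficiently large $\mathcal A$.

Let $\mathcal W_{\mathcal A}(M)\subseteq\mathcal W_1(M)$ be the full subcategory of families of $\mathcal A$-polytopes, and put $K_{\mathcal A}=K(\mathcal W_{\mathcal A})$. Let $O_{\mathcal A}\subseteq V$ be the union of the bounded chambers, so that $O_{\mathcal A}^+=\bigvee_C C^+$.

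Suppose $g\in G$ and $g\mathcal A\subseteq\mathcal A'$. Then $g$ induces maps $K_{\mathcal A}\to K_{\mathcal A'}$ and $O^+_{\mathcal A}\to O^+_{\mathcal A'}$. The second sends $v$ to $gv$ if $gv\notin\bigcup\mathcal A'$, and to $\infty$ otherwise. It is a collapse map followed by the inclusion of a wedge summand.

Below, *natural* means strictly compatible with all maps induced by such $g$. It therefore includes both enlargement of the arrangement and equivariance. The group acts trivially on $K(\mathrm{Fin})$.

## 3. The K-theory of an arrangement

**Proposition 3.** *For every arrangement $\mathcal A$ there is a natural equivalence*
$$s\colon S^V\wedge K_{\mathcal A}\longrightarrow O_{\mathcal A}^+\wedge K(\mathrm{Fin}).$$

*Proof.* For $v\in V\setminus\bigcup\mathcal A$, record which pieces contain $v$ in their cone:
$$\mathrm{ev}_v\big((P_i)_{i\in I}\big)=\{i\in I: v\in\widehat P_i\}.$$
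By (A1), morphisms restrict to label-preserving bijections of these sets. So we obtain a map $\mathrm{ev}_v\colon K_{\mathcal A}\to K(\mathrm{Fin})$. It depends only on the chamber of $v$, and it is constant at the basepoint if that chamber is unbounded. Define
$$
s(v\wedge k)=\begin{cases}v\wedge \mathrm{ev}_v(k)&\text{if }v\in O_{\mathcal A},\\ *&\text{otherwise.}\end{cases}
$$

The space $S^V$ is covered by finitely many closed sets: $S^V\setminus O_{\mathcal A}$, and the closures of the bounded chambers $C$. On the first, $s$ is constant. On each of the others, it is the collapse onto $C^+$ smashed with a fixed map. Hence $s$ is continuous.

Naturality follows from the identity $\mathrm{ev}_{gv}(gk)=\mathrm{ev}_v(k)$. The one case to note is $gv\in O_{\mathcal A'}$ with $v\notin O_{\mathcal A}$. Then $v$ lies in an unbounded chamber of $\mathcal A$, and both composites give the basepoint.

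Let $T$ be the set of bounded chambers. The families all of whose pieces are single tiles form a full subcategory of $\mathcal W_{\mathcal A}(M)$, naturally isomorphic to $\mathrm{Fin}(T_+\wedge M)$. Its inclusion has a right adjoint, which cuts every piece into its tiles. Indeed, by (A1), a morphism from a family of tiles to $(Q_j)$ is the same as an isomorphism from that family to the family of all tiles of all the $Q_j$. With Lemma 2, this gives an equivalence $\bigvee_{C\in T}K(\mathrm{Fin})\to K_{\mathcal A}$.

The composite
$$
\bigvee_{C\in T} S^V\wedge K(\mathrm{Fin})\xrightarrow{\ \simeq\ }S^V\wedge K_{\mathcal A}\xrightarrow{\ s\ }\bigvee_{C\in T} C^+\wedge K(\mathrm{Fin})
$$
is the wedge of the collapse maps $S^V\to C^+$, smashed with $K(\mathrm{Fin})$. Each $C$ is nonempty, open and convex. So each collapse is a degree-one map of $(n+1)$-spheres, and $s$ is an equivalence. ∎

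## 4. The Tits complex of an arrangement

**Lemma 4.** *Let $Z$ be a finite CW complex, and let $(Z_u)_{u\in J}$ be an increasing family of subcomplexes indexed by a finite poset. Suppose that for each open cell $e$, the poset $J_e=\{u: e\subseteq Z_u\}$ has a least element. Then the projection $\operatorname{hocolim}_J Z_u\to Z$ is a homotopy equivalence.*

*The same holds for based complexes and based homotopy colimits, with no condition on the basepoint cell.*

*Proof.* The homotopy colimit is the subcomplex $\bigcup_e e\times|J_e|$ of $Z\times|J|$. Build $Z$ one cell at a time. When $e$ is attached as $D^m$ along $S^{m-1}$, its preimage is attached as $D^m\times|J_e|$ along $S^{m-1}\times|J_e|$. The space $|J_e|$ is a cone, so the gluing lemma for homotopy equivalences gives the inductive step. In the based case, start the induction at the basepoint. ∎

Let $\Lambda$ be the poset of arrangements with $\bigcap\mathcal A=0$. It is directed and $G$-invariant, and every arrangement is contained in a member of $\Lambda$.

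For $\mathcal A\in\Lambda$, let $B_{\mathcal A}\subseteq X$ be the union of all the tiles, and put $Z_{\mathcal A}=B_{\mathcal A}\cap\bigcup\mathcal A$. The closed chambers contain no lines, so each tile is radially homeomorphic to a convex polytope. The faces of the tiles therefore make $B_{\mathcal A}$ a finite CW complex, in which $B_{\mathcal A}\cap H$ is a subcomplex for every $H\in\mathcal A$.

Polar coordinates identify $O_{\mathcal A}$ with $\mathbb R_{>0}\times(B_{\mathcal A}\setminus Z_{\mathcal A})$. This gives a natural homeomorphism
$$
O_{\mathcal A}^+\cong\Sigma(B_{\mathcal A}/Z_{\mathcal A}).\tag{1}
$$

Let $L_{\mathcal A}\subseteq L$ consist of the nonempty sets $X\cap H_1\cap\dots\cap H_r$ with $r\ge0$ and $H_i\in\mathcal A$. Define
$$
Y_{\mathcal A}=\operatorname*{hocolim}_{U\in L_{\mathcal A}}\,(U\cap B_{\mathcal A})\subseteq Y,\qquad Y'_{\mathcal A}=Y_{\mathcal A}\cap Y',\qquad \mathrm{PT}_{\mathcal A}=Y_{\mathcal A}/Y'_{\mathcal A}.
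$$

**Proposition 5.**

*(i) The projection $Y\to X$ induces a natural equivalence $p\colon\mathrm{PT}_{\mathcal A}\to B_{\mathcal A}/Z_{\mathcal A}$.*

*(ii) The equivariant map $\operatorname{hocolim}_{\Lambda}\mathrm{PT}_{\mathcal A}\to\mathrm{PT}(X)$ is a weak equivalence.*

*Proof.* All the quotients here are quotients by cofibrations. So it suffices to treat numerators and denominators separately.

(i) An open cell $e$ of $B_{\mathcal A}$ lies in a least member of $L_{\mathcal A}$, namely the intersection of $X$ with all the hyperplanes of $\mathcal A$ that contain $e$. This member differs from $X$ exactly when $e\subseteq Z_{\mathcal A}$. By Lemma 4, both $Y_{\mathcal A}\to B_{\mathcal A}$ and $Y'_{\mathcal A}\to Z_{\mathcal A}$ are equivalences.

(ii) We claim that every compact subset of $Y$ lies in some $Y_{\mathcal A}$. Its image in $X$ is covered by finitely many simplices, because every point of $X$ is interior to a simplex. By (A3), this image lies in $B_{\mathcal A}$ for large $\mathcal A$. Its image in the CW complex $|L|$ lies in a finite subcomplex. Since every linear subspace is a finite intersection of hyperplanes, this image lies in $|L_{\mathcal A}|$ for large $\mathcal A$. This proves the claim.

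The singular complex of $Y$ is therefore the directed union of those of the $Y_{\mathcal A}$, and likewise for $Y'$. Hence $\operatorname{hocolim}_\Lambda Y_{\mathcal A}\to Y$ and $\operatorname{hocolim}_\Lambda Y'_{\mathcal A}\to Y'$ are weak equivalences. ∎

## 5. Proof of Theorem 1(a)

By (A2) and (A3), $K(\mathcal P_1^X)$ is the directed union of the $K_{\mathcal A}$ over $\Lambda$. Consider the zigzag
$$
\begin{aligned}
S^V\wedge K(\mathcal P^X_1)
&\longleftarrow\operatorname*{hocolim}_{\Lambda}\ S^V\wedge K_{\mathcal A}\\
&\longrightarrow\operatorname*{hocolim}_{\Lambda}\ \Sigma(B_{\mathcal A}/Z_{\mathcal A})\wedge K(\mathrm{Fin})\\
&\longleftarrow\operatorname*{hocolim}_{\Lambda}\ \Sigma\mathrm{PT}_{\mathcal A}\wedge\mathbb S\\
&\longrightarrow\ \Sigma^\infty\Sigma\mathrm{PT}(X).
\end{aligned}\tag{2}
$$
Each map is an equivalence:

- The first compares a homotopy colimit with a directed union.
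- The second is the map $s$ of Proposition 3, combined with (1).
- The third is $\Sigma p$ smashed with the Barratt–Priddy–Quillen map.
- The fourth comes from Proposition 5(ii).

By naturality, all four maps are strictly $G$-equivariant.

For $x\in X$, the map $(t,\xi)\mapsto tx+\xi$ is an isomorphism $\mathbb R\oplus T_xX\to V$. Since $G$ acts linearly, this gives an isomorphism of $G$-vector bundles $\mathbb R\oplus TX\cong X\times V$. Hence, as spectra with $G$-action,
$$
S^V\wedge\mathrm{PT}(X)^{-TX}\simeq\mathrm{PT}(X)^{V-TX}\simeq\Sigma^\infty\Sigma\mathrm{PT}(X)\simeq S^V\wedge K(\mathcal P^X_1).
$$
The functor $S^V\wedge-$ is invertible up to equivalence on spectra with $G$-action. Its inverse is $\mathrm{Map}_*(S^V,-)$, because the unit and counit are equivalences of underlying spectra. Cancelling $S^V$ proves (a). ∎

## 6. Proof of Theorem 1(b)

Part (b) follows from part (a) and the next result.

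**Proposition 6** ([BGMMZ]). $K(\mathcal P^X_G)\simeq K(\mathcal P^X_1)_{hG}$.

*Proof.* Call a morphism of $\mathcal W_G(M)$ a *move* if its map of index sets is an identity. A move is an isomorphism of the form $(P_i)\to(g_iP_i)$.

Let $D_{p,q}$ be the set of commutative grids $[p]\times[q]\to\mathcal W_G(M)$ whose vertical arrows, those in the $q$-direction, are moves. Let $D'_{p,q}\subseteq D_{p,q}$ consist of the grids whose horizontal arrows lie in $\mathcal W_1(M)$. We have maps of bisimplicial sets, natural in $M$,
$$N_\bullet\mathcal W_G(M)\longrightarrow D\longleftarrow D',$$
where the left term is constant in $q$. We claim that both are equivalences after realization.

For fixed $q$, $D_{\bullet,q}$ is the nerve of the category of strings of $q$ moves and all natural transformations between them. Moves are invertible, so the inclusion of the constant strings is an equivalence of categories. This handles the first map.

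For fixed $p$, $D_{p,\bullet}$ is the nerve of the groupoid whose objects are chains $x_0\to\dots\to x_p$ and whose morphisms are ladders of moves. Likewise $D'_{p,\bullet}$ is the nerve of the full subgroupoid of chains in $\mathcal W_1(M)$. Every chain is isomorphic to one in this subgroupoid: move each piece of $x_r$ by the group element that it carries in the composite $x_r\to x_p$. This handles the second map.

A grid in $D'$ is determined by its first row together with $q$ group elements for each piece of that row. The grid commutes exactly when the arrows of the row preserve these extra labels. Thus
$$D'_{\bullet,q}\cong N_\bullet\mathcal W_1(G^q_+\wedge M).$$
Taking $M=S^k_\bullet$, we find that $K(\mathcal P_G^X)$ is equivalent to the realization of a simplicial spectrum $[q]\mapsto K(\mathcal W_1(G^q_+\wedge-))$.

Now take the grids in which all pieces have the same label in $G^q$. They form a simplicial subspectrum $[q]\mapsto G^q_+\wedge K(\mathcal P_1^X)$. Its face maps delete rows of the grid: they act by the first group element, compose adjacent elements, or forget the last one. So it is the bar construction, with realization $K(\mathcal P_1^X)_{hG}$. By Lemma 2, its inclusion is an equivalence for every $q$, and hence after realization. ∎

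This completes the proof of Theorem 1.

## 7. The reduced spherical theorem

Let $X=S(V)$ be the sphere. For a linear subspace $N\subseteq V$, let $K^N\subseteq K(\mathcal P_1^X)$ be the subspectrum built from the joins $P*S(N)$, where $P$ is a nonempty polytope in $S(N^\perp)$. For $N=V$, the only allowed piece is $X$ itself.

Thus $K^N$ is a copy of $K(\mathcal P_1^{S(N^\perp)})$. The inclusions $K^N\subseteq K^{N'}$ for $N\supseteq N'$ are the suspension maps of [M, §6].

For a based diagram $E^\bullet$ indexed by subspaces under reverse inclusion, let $\tau(E^\bullet)$ be the mapping cone of
$$\operatorname*{hocolim}_{N\ne0}E^N\to E^0.$$
Reduced $K$-theory is defined by $\widetilde K(\mathcal P_G^X)=\tau(K^\bullet)_{hG}$. Let $\mathrm{ST}$ be the cone on the order complex of proper nonzero subspaces of $V$, modulo its base.

**Theorem 7** ([M, Theorem 1.9]). $\widetilde K(\mathcal P^X_G)\simeq(S^{-V}\wedge\Sigma\mathrm{ST})_{hG}$.

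*Proof.* For $\mathcal A\in\Lambda$, a *flat* is the intersection in $V$ of a subset of $\mathcal A$. Both $0$ and $V$ are flats. Define $\tau_{\mathcal A}$ and $\mathrm{ST}_{\mathcal A}$ like $\tau$ and $\mathrm{ST}$, but using only flats.

Put $\mathcal A^N=\{H\in\mathcal A:H\supseteq N\}$. The cone on $P*S(N)$ is $\widehat P+N$, so $K^N=\bigcup_{\mathcal A}K_{\mathcal A^N}$. Hence $\tau(K^\bullet)$ and $\mathrm{ST}$ are the directed unions of the $\tau_{\mathcal A}(K_{\mathcal A^\bullet})$ and the $\mathrm{ST}_{\mathcal A}$, respectively.

Proposition 3 applies to every arrangement $\mathcal A^N$, including the empty one. With Barratt–Priddy–Quillen, it gives a natural zigzag
$$S^V\wedge\tau_{\mathcal A}(K_{\mathcal A^\bullet})\simeq\Sigma^\infty\tau_{\mathcal A}(O^+_{\mathcal A^\bullet}).$$
It remains to find a natural zigzag $\tau_{\mathcal A}(O^+_{\mathcal A^\bullet})\simeq\Sigma\mathrm{ST}_{\mathcal A}$. The theorem then follows by taking the homotopy colimit over $\Lambda$, desuspending by $V$, and taking homotopy orbits.

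The faces of $\mathcal A$, together with the basepoint $\infty$, are the cells of a CW structure on $S^V$. Consider the subcomplexes $Q^N=\{\infty\}\cup\bigcup\mathcal A^N$, for which $O^+_{\mathcal A^N}=S^V/Q^N$. The poset of nonzero flats has $V$ as a cone point, so $\tau_{\mathcal A}$ of the constant diagram $S^V$ is contractible. We obtain natural equivalences
$$
\tau_{\mathcal A}(S^V/Q^\bullet)\longleftarrow\tau_{\mathcal A}(S^V\cup \mathrm{Cone}\,Q^\bullet)\longrightarrow\Sigma\,\tau_{\mathcal A}(Q^\bullet).
$$

Next, form based homotopy colimits over flats $F$, ordered by inclusion:
$$R^N=\operatorname*{hocolim}_{N\subseteq F\subsetneq V}S^F,\qquad R'=\operatorname*{hocolim}_{0\subsetneq F\subsetneq V}S^F.$$
We apply the based form of Lemma 4 twice.

- Each non-basepoint cell of $Q^N$ lies in a least proper flat containing $N$. So $R^N\to Q^N$ is an equivalence.
- A non-basepoint cell of $R'$ over a flag $F_0\subsetneq\dots\subsetneq F_k$ lies in $R^N$ exactly when $N\subseteq F_0$. Under reverse inclusion, $F_0$ is the least such $N$. So $\operatorname{hocolim}_{N\neq0}R^N\to R'$ is an equivalence.

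This gives natural equivalences
$$\tau_{\mathcal A}(Q^\bullet)\longleftarrow\tau_{\mathcal A}(R^\bullet)\longrightarrow R^0/R'.$$
Only flags starting at $F_0=0$ survive in $R^0/R'$, and for these $S^{F_0}=S^0$. Therefore
$$R^0/R'=\big|\{F:0\subseteq F\subsetneq V\}\big|\,\Big/\,\big|\{F:0\subsetneq F\subsetneq V\}\big|=\mathrm{ST}_{\mathcal A},$$
as required. ∎
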